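# Distributed Distortion-Rate Function of Sub-Nyquist Sampled Gaussian Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Gaussian field on the line is sampled by noisy sensors that compress their observations separately. Neuhoff and Pradhan bounded the distortion of a dense network of this kind from above, in terms of the spectrum of the field. We ask whether their bound, extended to noisy sensors, is exact. For the Gauss–Markov field we find the distortion-rate function in closed form at every sampling frequency, rate and noise level. Uniform spacing is optimal among all sensor placements, and the bound is exact in the dense limit. For every field with a positive rational spectrum, the bound is exact whenever the distortion is below a constant multiple of the noise variance. Some such condition is necessary: without noise, if the spectrum decays like a power higher than two, sampling at a finite frequency strictly improves on the bound at every rate.

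## I. Introduction

Suppose that a temperature profile along a pipeline is to be recorded at a central station. The profile can be measured at only finitely many points, and each sensor must compress its readings without seeing those of the others. Information is thus lost to sampling, to compression, and to the separation of the encoders. We seek the least distortion $D(f_s,R)$ attainable with $f_s$ sensors and $R$ nats per unit length, and its counterpart $D^\dagger(R)$ when the number of sensors is unrestricted.

### A. Related work

Kipnis, Goldsmith, Eldar and Weissman [1] solved the combined sampling and coding problem for one encoder that sees all the samples. They split the distortion into a sampling error and an error in describing the estimator, as in [2]. They then treated each phase between two samples as a remote source. We apply this idea to separate encoders, which [1] does not consider.

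For separate encoders, Marco et al. [3] showed that scalar quantization needs unbounded rate as the network becomes dense. Kashyap et al. [4] showed that Berger–Tung coding [5] needs only bounded rate. Neuhoff and Pradhan [6] sharpened this to the case $\sigma=0$ of the curve

$$R_\gamma=\frac12\int_{-\infty}^\infty\log\big(1+\gamma S(f)\big)df+\frac{\sigma^2\gamma}{2},\qquad D_\gamma=\int_{-\infty}^\infty\frac{S(f)}{1+\gamma S(f)}df. \tag{1}$$

Here $S$ is the power spectral density (PSD), $\sigma^2$ is the sensor noise variance, and $\gamma>0$. We write $D_{BT}(R_\gamma)=D_\gamma$.

Berger–Tung coding is known to be optimal for two encoders [7], and for a single target variable in the CEO and tree models [8], [9]. It is also sum-rate optimal under symmetry or other conditions on a fixed covariance matrix, such as sufficiently small distortion [7], [10]–[12]. We know of no published converse that matches (1) for a field that is not bandlimited.

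Our converses borrow three tools. Fisher information bounds for multiterminal problems appear in [13], [14], and the accounting for rate spent on noise is Oohama's [8]. The expression of entropy through forward and backward drifts is Föllmer's [15].

### B. Main contributions

1. For the Gauss–Markov field, we determine $D(f_s,R)$ for all $f_s$, $R$ and $\sigma$, optimized over the sensor positions (Theorem 4).
2. For every positive rational PSD, we prove that $D^\dagger(R)=D_{BT}(R)$ whenever $D_{BT}(R)\le\sigma^2/\kappa_S$, where $\kappa_S$ depends only on $S$ (Theorem 5).
3. For smooth fields and noiseless sensors, we prove that $D(f_s,R)<D_{BT}(R)$ for every $R>0$ and all large finite $f_s$ (Theorem 6).

In particular, among the Matérn spectra $S(f)\propto(1+4\pi^2f^2)^{-\alpha/2}$ with $\alpha\ge2$, the noiseless bound of [6] is exact if and only if $\alpha=2$.

### C. Organization

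Sections II and III state the problem and outline the method. Section IV gives the achievability result, and Section V gives bounds valid for all codes. Sections VI–VIII contain the three theorems, and Section IX concludes. Logarithms are natural, and $\succeq$ is the positive semidefinite order.

## II. Problem Statement

Let $X(\cdot)$ be a real, centered, stationary Gaussian field with unit variance and bounded PSD $S(f)=O(f^{-2})$. The source consists of $n$ independent snapshots $X_1(\cdot),\dots,X_n(\cdot)$ of this field.

Sensors are placed at distinct points $t_1,\dots,t_L\in[0,\ell]$. Sensor $i$ observes

$$Y_{i,k}=X_k(t_i)+\eta_{i,k},\qquad k=1,\dots,n,$$

where the $\eta_{i,k}$ are i.i.d. $N(0,\sigma^2)$, independent of the field, and $\sigma\ge0$. It sends a finite-valued function $C_i$ of these observations. The code has rate $R$ if $C=(C_1,\dots,C_L)$ ranges over a product alphabet of size at most $e^{n\ell R}$. Its distortion is

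$$D=\frac1{n\ell}\sum_{k=1}^n\int_0^\ell E_k(t)\,dt,\qquad E_k(t)=\mathbb E\big(X_k(t)-\mathbb E[X_k(t)|C]\big)^2 .$$

To define $D(f_s,R)$, take the infimum over $n$, over placements with $L\le f_s\ell$ and over codes of rate $R$, and then take the lower limit as $\ell\to\infty$. The function $D^\dagger(R)$ is defined in the same way with no bound on $L$. We omit $k$ when one snapshot is fixed.

## III. Overview of the Main Results

The mechanism is simplest for the covariance $e^{-|t-s|}$ with $\sigma=0$. Fix a point $t$ between sensors. Given the field at $t$, the messages from its right and from its left are independent. Their Fisher informations $J_+(t)$ and $J_-(t)$ therefore add, and $E(t)\ge1/(1+J_++J_-)$. The rate is at least the average of $(J_++J_-)/2$. Hence $D\ge1/(1+2R)$, which is (1) for this field.

This argument is not tight when $f_s$ is finite, when the sensors are noisy, or when the state of the field is a vector. For finite $f_s$ we compare all the phases of a gap between sensors. For vector states we use a Riccati inequality that limits how Fisher information propagates. The negative result comes from the achievability side: for smooth fields, a little aliasing saves more rate than it costs in distortion.

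## IV. Sampling with Gaussian Test Channels

Take any finite set of points that contains the sensors, and let $\mathbf X$ be the vector of field values there. Write $\mathbb E[X(t)|\mathbf X]=a(t)^T\mathbf X$. The residual $X(t)-a(t)^T\mathbf X$ is independent of $(\mathbf X,C)$. As in [1], [2], it follows that

$$E(t)=\mathbb E\big(X(t)-a(t)^T\mathbf X\big)^2+a(t)^T\mathbf E\,a(t), \tag{2}$$

where $\mathbf E$ is the covariance of $\mathbf X-\mathbb E[\mathbf X|C]$.

**Proposition 1.** *For $\gamma>0$ with $\sigma^2\gamma<f_s$, let*

$$R_\gamma(f_s)=\frac12\int_{-f_s/2}^{f_s/2}\log\Big(1+\gamma\sum_jS(f+jf_s)\Big)df-\frac{f_s}2\log\Big(1-\frac{\sigma^2\gamma}{f_s}\Big), \tag{3a}$$

$$D_\gamma(f_s)=1-\int_{-f_s/2}^{f_s/2}\frac{\gamma\sum_jS^2(f+jf_s)}{1+\gamma\sum_jS(f+jf_s)}df. \tag{3b}$$

*Then $D(f_s,R_\gamma(f_s))\le D_\gamma(f_s)$. Moreover, $D^\dagger\le D_{BT}$.*

*Proof.* Space the sensors uniformly and set $U_i=Y_i+Z_i$, with independent $Z_i\sim N(0,f_s/\gamma-\sigma^2)$. The Berger–Tung theorem ([5]; see [11, Thm. 1]) gives, for each $\epsilon>0$, a code with sum rate at most $I(\mathbf Y;\mathbf U)+\epsilon$ and average error covariance at most $\mathrm{Cov}(\mathbf X|\mathbf U)+\epsilon I$.

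By Szegő's theorem, $I(\mathbf Y;\mathbf U)/\ell$ tends to (3a). By (2), the distortion approaches the phase-averaged error in estimating $X(\cdot)$ from the doubly infinite sequence $U$. This error is (3b) by [1, Prop. 1]. The slack in the rate is absorbed by using $\gamma'<\gamma$ and letting $\gamma'\uparrow\gamma$.

Finally, (3) tends to (1) as $f_s\to\infty$, and $D_{BT}$ is continuous. ∎

## V. Rate as Fisher Information

In this section $X(t)=c^Tx(t)$, where the state is the stationary solution of

$$dx=Ax\,dt+b\,dW. \tag{4}$$

The matrix $A$ is stable, $(A,b)$ is controllable, and $\Pi=\mathrm{Cov}\,x(t)$. Put $A_+=A$. The reversed process $x(-t)$ satisfies (4) with $A_-=\Pi A^T\Pi^{-1}$ in place of $A$.

Let $\mathbf x(t)$ collect the states of all $n$ snapshots. Let $C_t^+$ and $C_t^-$ be the messages from the sensors strictly to the right and to the left of $t$. The likelihoods $P(C_t^\pm|\mathbf x(t))$ are Gaussian smoothings of bounded functions, so they are smooth and positive.

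Fix a snapshot $k$. Let $g_\pm(t)$ be the gradient of $\log P(C_t^\pm|\mathbf x(t))$ in the state of that snapshot, and let

$$J_\pm(t)=\mathbb E\,g_\pm(t)g_\pm(t)^T.$$

Given $\mathbf x(t)$, the two scores are independent and have mean zero. Hence $x(t)$, $g_+(t)$ and $g_-(t)$ are mutually uncorrelated.

If $\sigma>0$, let $s_i$ be the derivative of $\log P(C_i|X_1(t_i),\dots,X_n(t_i))$ in $X_k(t_i)$, and let $\Gamma_i=\mathbb Es_i^2$. If $\sigma=0$, we read $\sigma^2\Gamma_i$ as zero.

**Proposition 2.** *For every code of rate $R$ and either sign,*

$$n\ell R\ge\frac12\sum_{k=1}^n\Big[\int_0^\ell b^TJ_\pm(t)b\,dt-\sum_{i}\log(1-\sigma^2\Gamma_i)\Big]. \tag{5}$$

**Proposition 3.** *Every snapshot satisfies the following.*

*(i) If there is no sensor at $t$, then*

$$E(t)\ge c^T\big(\Pi^{-1}+J_+(t)+J_-(t)\big)^{-1}c. \tag{6}$$

*(ii) If $\sigma>0$, then $\mathbf E\succeq(\mathrm{Cov}(\mathbf X)^{-1}+\Gamma)^{-1}$ in (2). Here $\Gamma$ is diagonal, with entries $\Gamma_i$ at the sensors and zero elsewhere.*

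*(iii) If $\sigma>0$, then*

$$\int_0^\ell\big(A_\pm^TJ_\pm+J_\pm A_\pm-J_\pm bb^TJ_\pm\big)dt+cc^T\sum_i\Gamma_i\succeq0. \tag{7}$$

Both propositions are proved in Appendix A.

## VI. Gauss–Markov Fields

### A. Main result

Let $X(\cdot)$ have covariance $e^{-|t-s|}$, so that $A_\pm=-1$, $b=\sqrt2$ and $c=\Pi=1$. Define

$$\Phi(T,d)=(T\coth T-1)\coth d+\frac{\cosh T-T/\sinh T}{\sinh d},\qquad \Psi(T,d)=\frac{\cosh d-\cosh T}{\sinh T}. \tag{8}$$

**Theorem 4.** *Let $T=1/f_s$. The function $D(f_s,R)$ is given by*

$$R=r_T(d)\triangleq\frac{d-T-\log\big(1-\sigma^2\Psi(T,d)\big)}{2T},\qquad D=\frac{\Phi(T,d)}T, \tag{9}$$

*where $d\ge T$ and $\sigma^2\Psi(T,d)<1$. It is achieved by uniformly spaced sensors. Moreover, $D^\dagger=D_{BT}$, and this function is the inverse of*

$$R=\frac12\Big(\frac1D-1\Big)+\frac{\sigma^2}4\Big(\frac1{D^2}-1\Big). \tag{10}$$

### B. The phases of a gap

Consider an open interval that contains no sensor, translated to $(0,T)$. Suppose the errors at its ends have variances $E_0,E_1$ and covariance $E_{01}$. Then (2) reads

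$$E(t)=\frac{2\sinh t\sinh(T-t)}{\sinh T}+\frac{E_0\sinh^2(T-t)+E_1\sinh^2t+2E_{01}\sinh t\sinh(T-t)}{\sinh^2T}. \tag{11}$$

For $E_0=E_1=\sinh T/\sinh d$ and $E_{01}=e^{-d}E_0$, this becomes

$$V(t)=\frac{\sinh^2t+\sinh^2(T-t)+2\cosh d\,\sinh t\sinh(T-t)}{\sinh T\sinh d},\qquad\int_0^TV\,dt=\Phi(T,d). \tag{12}$$

No code with the same total Fisher information in the gap can improve on this profile at any pair of opposite phases.

**Lemma 1.** *If $d=\int_0^T(1+J_++J_-)dt$, then $E(t)+E(T-t)\ge2V(t)$ on $[0,T]$.*

**Lemma 2.** *The functions $\Phi$ and $\Psi$ are jointly convex on $0<T\le d$. In $d$, $\Phi$ is strictly decreasing and $\Psi$ is increasing. Also, $\Phi(T,T)=T$.*

The lemmas are proved in Appendix B.

### C. Proof of Theorem 4

*Achievability.* Apply Proposition 1 with $\gamma=\Psi(T,d)/T$. The samples have spectrum $\sinh T/(\cosh T-\cos2\pi fT)$, so their estimation errors have spectrum $\sinh T/(\cosh d-\cos2\pi fT)$. The mean of $\log(\cosh d-\cos\phi)$ over a period is $d-\log2$, so (3a) equals $r_T(d)$. The errors have variance $\sinh T/\sinh d$ and neighbor correlation $e^{-d}$, so (12) gives the distortion in (9).

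*Converse.* Take a code and an integer $M>L$. Partition $[0,\ell]$ into $M$ intervals, of lengths $T_j$, whose interiors contain no sensor. In this part of the proof $T=\ell/M$. Fix a snapshot, and let $d_j$ be the integral of $1+J_++J_-$ over interval $j$. A bar denotes the average over $j$. Lemmas 1 and 2 give

$$\Phi(T,\bar d)\le\frac1M\int_0^\ell E\,dt\le T .$$

Hence there is a unique $d^*\in[T,\bar d]$ with $\int_0^\ell E\,dt=M\Phi(T,d^*)$, and

$$\int_0^\ell(J_++J_-)dt\ge M(d^*-T). \tag{13}$$

Now suppose $\sigma>0$, and let $\mathbf X$ be the field at the $M+1$ partition points. A Gauss–Markov chain with variances $v_j$ and neighbor correlations $e^{-d_j'}$ has a tridiagonal inverse covariance. Its off-diagonal entries and its trace are

$$-\frac1{2\sqrt{v_{j-1}v_j}\,\sinh d_j'}\qquad\text{and}\qquad\frac1{2v_0}+\frac1{2v_M}+\sum_{j=1}^M\frac{\coth d_j'}2\Big(\frac1{v_{j-1}}+\frac1{v_j}\Big).$$

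The matrix $\mathrm{Cov}(\mathbf X)^{-1}$ has this form with parameters $(1,T_j)$. The matrix $\mathrm{Cov}(\mathbf X)^{-1}+\Gamma$ has it with some parameters $(v_j,d_j')$, where $v_j\le1$. Their off-diagonal entries agree, so $\sqrt{v_{j-1}v_j}=\sinh T_j/\sinh d_j'$.

Subtracting the traces and using the AM–GM inequality gives

$$\sum_i\Gamma_i\ge\sum_j\Psi(T_j,d_j')\ge M\Psi(T,\bar d').$$

Similarly, Proposition 3(ii), (11) and AM–GM give

$$\int_0^\ell E\,dt\ge\sum_j\Phi(T_j,d_j')\ge M\Phi(T,\bar d').$$

Thus $\bar d'\ge d^*$ and $\sum_i\Gamma_i\ge M\Psi(T,d^*)$. Since $L<M$, Jensen's inequality yields

$$-\sum_i\log(1-\sigma^2\Gamma_i)\ge-M\log\big(1-\sigma^2\Psi(T,d^*)\big). \tag{14}$$

This also holds trivially when $\sigma=0$.

Average (5) over the two signs and insert (13) and (14). The result is $R\ge\frac1n\sum_kr_T(d_k^*)$. The function $r_T$ is convex and increasing, and $\Phi(T,\cdot)$ is convex and decreasing. Therefore

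$$D\ge\Phi\big(T,r_T^{-1}(R)\big)/T. \tag{15}$$

Taking $M=\lfloor f_s\ell\rfloor+1$ and $\ell\to\infty$ proves (9).

For $D^\dagger$, let $M\to\infty$ in (15) with the code fixed. As $T\to0$,

$$\Phi(T,zT)/T\to1/z,\qquad r_T(zT)\to\frac{z-1}2+\frac{\sigma^2(z^2-1)}4 .$$

This is the curve (10). It is also the curve (1), with $z=\sqrt{1+2\gamma}$, so Proposition 1 shows that it is achieved. ∎

*Remarks*

(i) As $R\to\infty$ with $\sigma=0$, (9) tends to the sampling error $\coth T-1/T$.

(ii) For $\sigma=0$ we have $D^\dagger(R)=1/(1+2R)$. Reverse waterfilling gives $D\sim4/(\pi^2R)$ for a single encoder. At high rates, separating the encoders therefore costs the factor $\pi^2/8$.

## VII. Fields with a Rational Spectrum

**Theorem 5.** *Let $S$ be rational and positive on the real line. There is a constant $\kappa_S$, depending only on $S$, such that*

$$D^\dagger(R)=D_{BT}(R)\quad\text{whenever}\quad D_{BT}(R)\le\sigma^2/\kappa_S .$$

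*Thus (1) is exact at all sufficiently high rates if $\sigma>0$, and at all rates if $\sigma^2\ge\kappa_S$.*

### A. The Gaussian reference

Factor $S(f)=|N(2\pi if)/Q(2\pi if)|^2$. Here $N$ and $Q$ are coprime real polynomials with all zeros in the open left half-plane, and $Q$ is monic. Let $(A,b,c)$ be a minimal realization of $N/Q$. Fix $\gamma>0$ and put $G=S/(1+\gamma S)$.

We use two standard facts from linear-quadratic control [16]. First, the equations

$$A_\pm^TK_\pm+K_\pm A_\pm-K_\pm bb^TK_\pm+\gamma cc^T=0 \tag{16}$$

have solutions $K_\pm\succeq0$ for which $F_\pm=A_\pm-bb^TK_\pm$ are stable. Second, $c^T(sI-F_+)^{-1}b=N(s)/Q_\gamma(s)$, where $Q_\gamma(s)=\det(sI-F_+)$ satisfies

$$Q_\gamma(s)Q_\gamma(-s)=Q(s)Q(-s)+\gamma N(s)N(-s). \tag{17}$$

Let $H=\Pi^{-1}+K_-$ and $P=(K_++H)^{-1}$. Since $A_-=-A-bb^T\Pi^{-1}$, the equation for $K_-$ can be written as $A^TH+HA+Hbb^TH=\gamma cc^T$. Combining it with the equation for $K_+$ gives

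$$F_+P+PF_+^T=-bb^T,\qquad F_-=PF_+^TP^{-1}. \tag{18}$$

Hence, for either sign, $c^Te^{F_\pm t}Pc$ with $t\ge0$ is the covariance function of the PSD $|N/Q_\gamma|^2=G$. Define

$$O_\pm=\int_0^\infty e^{F_\pm t}Pcc^TPe^{F_\pm^Tt}dt,\qquad\text{so that}\qquad F_\pm O_\pm+O_\pm F_\pm^T=-Pcc^TP. \tag{19}$$

We then have

$$c^TPc=D_\gamma,\qquad c^TO_\pm c=\frac12\int G^2df,\qquad b^TK_+b=\mathrm{tr}A-\mathrm{tr}F_+=\int\log(1+\gamma S)df. \tag{20}$$

The last equality follows by integrating $\log|Q_\gamma/Q|^2$ one pair of linear factors at a time.

**Lemma 3.** *There is a constant $\kappa'$, depending only on $S$, such that $P\preceq\kappa'(1+\gamma)O_+$ for all $\gamma>0$.*

The lemma is proved in Appendix C.

### B. Proof of Theorem 5

By Proposition 1, only the converse is needed. Let $R=R_\gamma$ and

$$w=(D_\gamma+\sigma^2)\Big/\int G^2df .$$

Since $G\le\max(1,\sup S)/(1+\gamma)$, we have $\int G^2\le D_\gamma\max(1,\sup S)/(1+\gamma)$. Set $\kappa_S=\kappa'\max(1,\sup S)$. If $\sigma^2\ge\kappa_SD_\gamma$, then $w\ge\kappa'(1+\gamma)$, and Lemma 3 gives $wO_+-P\succeq0$.

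Take any code of rate $R$ and distortion $D$. Let $\bar J_\pm$ be the average of $J_\pm(t)$ over $t\in[0,\ell]$ and over the snapshots, and let $\bar\gamma=\frac1{n\ell}\sum_k\sum_i\Gamma_i$. Put $\Delta_\pm=\bar J_\pm-K_\pm$.

By (5), (20) and $-\log(1-x)\ge x$,

$$0=2(R-R_\gamma)\ge b^T\Delta_+b+\sigma^2(\bar\gamma-\gamma). \tag{21}$$

By (6) and the convexity of matrix inversion,

$$D\ge D_\gamma-c^TP(\Delta_++\Delta_-)Pc. \tag{22}$$

Average (7), use the convexity of $J\mapsto Jbb^TJ$, and subtract (16). This gives

$$F_\pm^T\Delta_\pm+\Delta_\pm F_\pm+(\bar\gamma-\gamma)cc^T\succeq\Delta_\pm bb^T\Delta_\pm\succeq0 .$$

Multiply the inequality with sign $+$ by $wO_+-P$, and the one with sign $-$ by $wO_-$. Both multipliers are positive semidefinite, so both traces are nonnegative. By (18)–(20), the sum of the traces is

$$b^T\Delta_+b+\sigma^2(\bar\gamma-\gamma)-w\,c^TP(\Delta_++\Delta_-)Pc\ge0 .$$

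With (21) and (22), this shows that $D\ge D_\gamma$. ∎

## VIII. Smooth Fields without Noise

**Theorem 6.** *Let $\sigma=0$. Suppose $S$ is continuous and non-increasing on $[0,\infty)$, and that $f^{\alpha+2}S''(f)$ has a finite positive limit as $f\to\infty$, for some $\alpha>2$. Then for every $R>0$ and all sufficiently large $f_s$,*

$$D^\dagger(R)\le D(f_s,R)<D_{BT}(R).$$

*Proof.* See Appendix D. We expand (3) around (1). The changes in rate and distortion of order $f_s^{-\alpha}$ are tangent to the curve (1), and the next term lies on its favorable side. ∎

*Remarks*

(i) Extra sensors can stay silent, so they never increase $D(f_s,R)$. The theorem says that silencing most of a dense network is better than giving all its sensors the same test channel.

(ii) For fixed $f_s$, both (1) and (3) are continuous in $\sigma$. The strict inequality therefore persists for small $\sigma>0$, so the noise condition in Theorem 5 cannot be dropped.

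## IX. Conclusions and Future Work

We determined the trade-off among sampling frequency, sum rate and distortion for a Gauss–Markov field observed by separate noisy encoders. In dense networks, the spectral formula (1) is exact for this field at every noise level. It is also exact for every positive rational spectrum once the distortion is small relative to the noise. It fails for smooth fields with noiseless sensors.

We have not found the optimal distortion in that last regime, nor the best constant $\kappa_S$. Spectra that decay more slowly than $f^{-2}$, and fields in the plane, are also not covered. Our converses depend on a finite-dimensional state that separates the sensors into two groups.

## Appendix A: Proofs of Propositions 2 and 3

### A. Proposition 2

Let $\mathcal F_t$ be generated by $\mathbf x(r)$, $r\le t$. For each value $\mathbf c$ of $C$, consider the bounded martingale $\pi_t=P(C=\mathbf c|\mathcal F_t)$. Between sensors it equals a factor that does not change with $t$, times $P(C_t^+=\mathbf c^+|\mathbf x(t))$. Hence

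$$d\pi_t=\pi_t\sum_kg_+^Tb\,dW_k,$$

with the scores evaluated at $\mathbf c$.

Apply Itô's formula to $\pi_t\log\pi_t$, localize, and sum over $\mathbf c$. Between sensors, the non-increasing function $H(C|\mathcal F_t)$ then decreases at the rate $\frac12\sum_kb^TJ_+b$. The messages are independent given the field, so

$$n\ell R\ge H(C|\mathcal F_0)\ge\frac12\sum_k\int_0^\ell b^TJ_+b\,dt+\sum_iH(C_i|\mathbf x(t_i)).$$

If $\sigma>0$, differentiating the noise density gives $s_i=\mathbb E[\eta_{i,k}|\mathbf x(t_i),C_i]/\sigma^2$. The error in estimating $\eta_{i,k}$ from these variables is therefore $\sigma^2(1-\sigma^2\Gamma_i)$. The Gaussian maximum entropy bound yields

$$H(C_i|\mathbf x(t_i))=I(\eta_{i,1},\dots,\eta_{i,n};C_i|\mathbf x(t_i))\ge-\frac12\sum_k\log(1-\sigma^2\Gamma_i).$$

This proves (5) for $J_+$. Reversing the line proves it for $J_-$. ∎

### B. Proposition 3

Parts (i) and (ii) are Bayesian Cramér–Rao bounds. In the coordinates of the fixed snapshot, the posterior scores are

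$$-\Pi^{-1}x(t)+g_++g_-\qquad\text{and}\qquad-\mathrm{Cov}(\mathbf X)^{-1}\mathbf X+(s_i)_i .$$

Their terms are uncorrelated, so their covariances are $\Pi^{-1}+J_++J_-$ and $\mathrm{Cov}(\mathbf X)^{-1}+\Gamma$. By Gaussian integration by parts, each score has cross-covariance $-I$ with the corresponding estimation error. The Cauchy–Schwarz inequality gives both claims.

For (iii) we use a form of Stam's inequality [17]. Let $t'=t+\tau$, with no sensor in $(t,t')$. Let $g'$ be the score of $C_t^+$ given $\mathbf x(t')$. Its covariance $J'$ is $J_+(t')$, plus $\Gamma_icc^T$ if $t'=t_i$.

Write $x(t')=e^{A\tau}x(t)+\zeta$, where $\zeta$ has covariance $\Theta=bb^T\tau+O(\tau^2)$. Let $\hat g=\mathbb E[g'|\mathbf x(t),C_t^+]$, with covariance $\hat J$. Differentiation under the Gaussian integral and integration by parts give

$$g_+(t)=e^{A^T\tau}\hat g,\qquad\mathbb E[\zeta|\mathbf x(t),C_t^+]=\Theta\hat g .$$

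Also $\mathbb E[g'|\mathcal F_{t'}]=0$, so $g'$ is uncorrelated with $\zeta$. The vector $g'-\hat g+\hat J\zeta$ therefore has covariance $J'-\hat J-\hat J\Theta\hat J\succeq0$.

In particular, $e^{A^Tt}J_+(t)e^{At}$ is bounded and monotone between sensors, so $J_+$ is Riemann integrable. Expanding in $\tau$ gives

$$J_+(t)-J'\preceq\tau\big(A^TJ_++J_+A-J_+bb^TJ_+\big)(t)+O(\tau^2).$$

Sum over a partition of $[0,\ell]$ that contains the sensors, and refine it. Since $J_+(0)\succeq0$ and $J_+(\ell)=0$, we obtain (7) for $J_+$. The other sign follows by reversal. ∎

## Appendix B: Proofs of Lemmas 1 and 2

### A. Lemma 1

The number $d$ is finite by (5). Let $m(t)=\mathbb E[X(t)|C]$ and $z=X-m$, so that $E=\mathbb Ez^2=1-\mathbb Em^2$. Given its values at $0$ and $T$, the field in the gap is a bridge independent of $C$. Its conditional mean solves $y''=y$. Hence $m''=m$ in the gap.

*Step 1: the two drifts.* Define

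$$p=\frac{\mathbb E[z(T)|\mathbf x(t),C]-z(t)\cosh(T-t)}{\sinh(T-t)},\qquad q=\frac{\mathbb E[z(0)|\mathbf x(t),C]-z(t)\cosh t}{\sinh t}.$$

Both have mean zero given $C$. Differentiating the Gaussian transition density gives

$$p+m'=-X+2g_+,\qquad q-m'=-X+2g_- .$$

The variables $X,g_+,g_-$ are uncorrelated, $E'=-2\mathbb E\,mm'$, and $E''=-2\mathbb E(m'^2+m^2)$. It follows that

$$\mathbb E(p+q)^2=4(1+J_++J_-),\quad\mathbb E\,pq=E-\frac{E''}2,\quad\mathbb E\,pz=-1+\frac{E'}2,\quad\mathbb E\,qz=-1-\frac{E'}2. \tag{23}$$

*Step 2: comparison with $V$.* Put

$$u(t)=\frac{e^{d/2}\sinh t+e^{-d/2}\sinh(T-t)}{\sqrt{\sinh T\sinh d}},\qquad v(t)=u(T-t).$$

Then $uv=V$ and $u'v-uv'=2$. Consequently $V''=2V+2u'v'$ and $V'^2=4+4u'v'V$. The variable $s=\frac12\log(u/v)$ runs from $-d/2$ to $d/2$, and $ds=dt/V$.

By (11), $E$ is a linear combination of $u^2$, $uv$ and $v^2$. So there are constants $a_0,a_\pm$ such that

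$$\delta\triangleq E/V-1=a_0+a_+e^{2s}+a_-e^{-2s}.$$

Set $\xi_+=p-(v'/v)z$ and $\xi_-=q+(u'/u)z$. Substituting (23) and the identities for $V$ gives

$$V\,\mathbb E\,\xi_+\xi_-=2\delta-\frac12\frac{d^2\delta}{ds^2}=2a_0,\qquad\frac14\mathbb E(\xi_++\xi_-)^2=1+J_++J_-+\frac{\delta-1}V. \tag{24}$$

Integrate the second identity over the gap, and use the first for the cross term. By the definition of $d$,

$$(a_++a_-)\sinh d=\frac14\int_0^T\big(\mathbb E\xi_+^2+\mathbb E\xi_-^2\big)dt. \tag{25}$$

*Step 3: monotonicity across phases.* The state process remains Markov given $C$. Hence $v\xi_+=\mathbb E[\chi(t)|\mathcal F_t,C]$, where

$$\chi(t)=\frac{v(t)z(T)-v(T)z(t)}{\sinh(T-t)}.$$

For $t<t'<T$, the same interpolation coefficients express $v(t')$ and the bridge mean of $z(t')$ through their values at $t$ and $T$. This gives $\mathbb E[\chi(t')|\mathcal F_t,\mathbf x(T),C]=\chi(t)$.

Thus $v\xi_+$ is a martingale, and $h_+=\mathbb E(v\xi_+)^2$ is non-decreasing. By reversal, $h_-=\mathbb E(u\xi_-)^2$ is non-increasing. By (24), $h_++h_-\ge4|a_0|$. Chebyshev's integral inequality now gives

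$$\int_0^T(\mathbb E\xi_+^2+\mathbb E\xi_-^2)dt=\int_{-d/2}^{d/2}(h_+e^{2s}+h_-e^{-2s})ds\ge\frac{\sinh d}d\int_{-d/2}^{d/2}(h_++h_-)ds\ge4|a_0|\sinh d.$$

With (25), this shows that $a_++a_-\ge|a_0|$. The reflection $t\mapsto T-t$ preserves $V$ and negates $s$, so

$$E(t)+E(T-t)-2V(t)=2V(t)\big[a_0+(a_++a_-)\cosh2s\big]\ge0.\qquad∎$$

### B. Lemma 2

Let $\mu=T\coth T-1>0$ and $\nu=\cosh T-T/\sinh T>0$. They satisfy

$$\mu'=\frac\nu{\sinh T},\qquad\nu'=\sinh T+\frac\mu{\sinh T},\qquad\mu+\nu\cosh T=\sinh^2T .$$

By these identities, the second derivative of $\Phi=\mu\coth d+\nu/\sinh d$ in the direction $(x,y)$ is

$$\frac{2\mu\cosh d+\nu}{\sinh d}\Big(\frac x{\sinh T}-\frac y{\sinh d}\Big)^2+\frac\nu{\sinh d}\big(x\coth T-y\coth d\big)^2\ge0.$$

Next, $\partial_d^2\Psi>0$, and the Hessian of $\Psi$ has determinant $(\cosh d-\cosh T)^2/\sinh^4T\ge0$. The remaining claims are immediate from (8). ∎

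## Appendix C: Proof of Lemma 3

All implied constants depend only on $S$. Let $\mathcal E\subset L^2(0,\infty)$ be the finite-dimensional space of complex solutions of $Q_\gamma(\partial)u=0$, where $\partial=d/dt$. For a real vector $v$, set

$$u(t)=v^Te^{F_+t}b,\qquad y(t)=v^Te^{F_+t}Pc .$$

Both lie in $\mathcal E$. By (18) and (19), $\|u\|^2=v^TPv$ and $\|y\|^2=v^TO_+v$. Also by (18),

$$y(t)=\int_0^\infty u(t+r)\,c^Te^{F_+r}b\,dr,\qquad\text{that is,}\qquad y=(N/Q_\gamma)(-\partial)\,u .$$

Let $m=\deg Q-\deg N$ and $\Omega=(1+\gamma)^{1/(2m)}$. Write $Q_\gamma(s)/N(s)=(s+\Omega)^m\psi(s)$. The function $\psi$ is proper and stable, and (17) gives

$$|\psi(2\pi if)|^2=\frac{\gamma+1/S(f)}{(4\pi^2f^2+\Omega^2)^m}=O(1).$$

The operator $\psi(-\partial)$ acts by extending a function by zero, applying this bounded Fourier multiplier in reversed time, and restricting to $(0,\infty)$. Its norm is therefore $O(1)$. Since $u=\psi(-\partial)(\Omega-\partial)^my$,

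$$\|u\|=O\big((\Omega+\|\partial\|_{\mathcal E})^m\big)\,\|y\| .$$

It remains to bound $\|\partial\|_{\mathcal E}$. The eigenvalues of $\partial$ on $\mathcal E$ are the zeros of $Q_\gamma$, which are $O(\Omega)$ by (17). The operator $\partial+\partial^*$ on $\mathcal E$ is negative semidefinite, because $2\,\mathrm{Re}\langle u',u\rangle=-|u(0)|^2$. Its norm is thus at most the absolute value of its trace, which is $O(\Omega)$.

Choose an orthonormal basis in which $\partial$ is upper triangular. The diagonal entries are eigenvalues, and the entries above the diagonal are entries of $\partial+\partial^*$. Hence $\|\partial\|_{\mathcal E}=O(\Omega)$, and $\|u\|^2=O(1+\gamma)\|y\|^2$. ∎

## Appendix D: Proof of Theorem 6

Let $R=R_{\gamma_0}$, and choose $\gamma$ so that $R_\gamma(f_s)=R$. Then $\gamma\to\gamma_0$ as $f_s\to\infty$. All estimates below are uniform for $\gamma$ near $\gamma_0$. Put

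$$G=\frac S{1+\gamma S},\qquad g=\gamma G,\qquad\theta=\frac{\int g}{\int g^2},\qquad h=g-\theta g^2 .$$

Along (1), $-2\,dR_\gamma/dD_\gamma=\int G/\int G^2=\gamma\theta$. This ratio increases with $\gamma$, because $(\int G^2)^2\le\int G\int G^3$. The curve therefore lies above its tangent at $\gamma$. By Proposition 1, it suffices to prove that

$$\Lambda\triangleq2\big(R_\gamma-R_\gamma(f_s)\big)-\gamma\theta\big(D_\gamma(f_s)-D_\gamma\big)>0 .$$

*Step 1: expansion of the aliasing terms.* The hypothesis implies $S\sim c_0f^{-\alpha}$ with $c_0>0$, and $S'=O(f^{-\alpha-1})$. For $|f|\le f_s/2$, set

$$x_j=\gamma S(f+jf_s),\quad x=\sum_jx_j,\quad g_j=\frac{x_j}{1+x_j},\quad p_{jk}=\frac{x_jx_k}{1+x},\quad p=\sum_{j<k}p_{jk}.$$

Let $\epsilon=f_s^{-\alpha}$. Then $\sum_{j\ne0}x_j=O(\epsilon)$ and $p=O(\epsilon g_0+\epsilon^2)$, so $\int p^2=O(\epsilon^2)$. Folding (1) into the band and comparing it with (3) gives

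$$2\big(R_\gamma-R_\gamma(f_s)\big)=\int\log\frac{\prod_j(1+x_j)}{1+x}\ge\int\log(1+p)\ge\int p-O(\epsilon^2),$$

$$\gamma\big(D_\gamma(f_s)-D_\gamma\big)=\int\sum_{j<k}p_{jk}(g_j+g_k).$$

If $j$ or $k$ is zero, then $p_{jk}=g_jg_k(1+O(\epsilon))$. Otherwise $p_{jk}=g_jg_k(1+O(g_0+\epsilon))$. Replacing $p_{jk}$ by $g_jg_k$ thus changes each integral by $O(\epsilon^2)$.

Now unfold the band. Since $(g^2*g^2)(\nu)=O(\nu^{-2\alpha})$,

$$\Lambda\ge\sum_{l\ge1}\big(g*g-2\theta\,g*g^2\big)(lf_s)-O(\epsilon^2)=\sum_{l\ge1}(h*h)(lf_s)-O(f_s^{-2\alpha}). \tag{26}$$

It remains to show that $\liminf\nu^{2\alpha-1}(h*h)(\nu)>0$ as $\nu\to\infty$ and $\gamma\to\gamma_0$.

*Step 2: the tail of $h*h$.* The function $h$ is even and has integral zero. It is asymptotic to $\gamma c_0f^{-\alpha}$ and is convex for large $f$. Since $g$ is non-increasing, there is a bounded $f_0$ with $h\le0$ on $[0,f_0]$ and $h\ge0$ beyond.

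Put $\delta(f)=h(\nu-f)+h(\nu+f)-2h(\nu)$. Using $\int_0^\infty h=0$,

$$\frac12(h*h)(\nu)=\int_0^{\nu/2}h(f)\delta(f)df-\int_{\nu/2}^\infty h(f)\big[2h(\nu)-h(\nu+f)\big]df .$$

For large $\nu$, convexity makes $\delta$ non-decreasing on $[0,\nu/2]$. Hence $h(f)(\delta(f)-\delta(f_0))\ge0$ there. Moreover, $\delta(f_0)\int_0^{\nu/2}h=o(\nu^{1-2\alpha})$.

Substitute $f=\nu y$. Apply Fatou's lemma to the first integral, with $\delta(f_0)$ subtracted, and dominated convergence to the second. This gives

$$\liminf\nu^{2\alpha-1}(h*h)(\nu)\ge2\gamma_0^2c_0^2\,\big[I_1(\alpha)-I_2(\alpha)\big],$$

where

$$I_1(\alpha)=\int_0^{1/2}\frac{(1-y)^{-\alpha}+(1+y)^{-\alpha}-2}{y^\alpha}dy\in(0,\infty],\qquad I_2(\alpha)=\int_{1/2}^\infty\frac{2-(1+y)^{-\alpha}}{y^\alpha}dy .$$

*Step 3: the sign.* Partial fractions give $I_1(2)=I_2(2)=\frac43+2\log3$. The numerator in $I_1$ is convex in $\alpha$ and vanishes at $\alpha=0$. The numerator in $I_2$ is concave in $\alpha$ and equals $1$ at $\alpha=0$. For $\alpha>2$, it follows that

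$$I_1(\alpha)\ge\frac\alpha2\,2^{\alpha-2}I_1(2)=\frac\alpha2\,2^{\alpha-2}I_2(2)>I_2(\alpha).$$

The sum in (26) is therefore at least a positive multiple of $f_s^{1-2\alpha}$, and $\Lambda>0$ for all large $f_s$. ∎
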